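\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exas}[equation]{Examples}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\A}[1]{\mathsf{A}(#1)}
\newcommand{\D}[1]{\mathsf{D}(#1)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\unit}{\mathbf{1}}
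\newcommand{\p}{\mathfrak{p}}
\newcommand{\ua}{\mathord{\uparrow}}
\newcommand{\thickt}[1]{\mathrm{thick}_\otimes\langle #1\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hsupp}{hsupp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Coefficients, torsion-free classes and nilpotent families]{Global representation theory:\\ coefficients, torsion-free classes and nilpotent families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all pairs of a coefficient ring and a family of finite groups for which every complex of projective global representations is DG-projective. We then construct explicit torsion-free homology classes for compact objects, over any ring and for any family closed under one simple fibre product operation. Both results strengthen theorems of Barrero, Barthel, Pol, Strickland and Williamson. In characteristic zero, we use these classes to compute the Balmer spectrum and classify the thick ideals for every quotient-closed family of nilpotent groups, including all finite abelian groups and all finite $p$-groups. For such families we deduce a necessary and sufficient condition for torsion-free classes to exist. Finally, we show that homological support classifies the thick ideals for a multiplicative global family if and only if its groups are nilpotent.
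\end{abstract}

\subjclass[2020]{18G80, 20C99, 20J05; 18A25}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the hypotheses behind two basic theorems on derived global representations. The first models the derived category by complexes of projectives, and the second finds torsion-free classes in the homology of compact objects. We prove sharp versions of both, and the second then yields the tensor-triangular geometry of families of nilpotent groups.

A \emph{family} is a replete full subcategory $\U$ of the category of finite groups and conjugacy classes of surjective homomorphisms. For a ring $R$ we put
\[
 \A{\U;R}=\Fun(\U^{\mathrm{op}},\Mod R).
\]
We write $\mathsf{P}(\U;R)$ for the subcategory of projectives and $\D{\U;R}$ for the derived category. When $R$ is a field $k$ of characteristic zero we omit it from the notation. In that case the abelian category was studied by Pol and Strickland \cite{PS}, and the derived category by Barrero, Barthel, Pol, Strickland and Williamson \cite{Found,Spec}.

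\subsection*{Complexes of projectives}
For a widely closed family and a field of characteristic zero, \cite[Theorems 4.9 and 5.12]{Found} show that complexes of projectives are DG-projective, and that their homotopy category is the derived category. Theorem~\ref{thm-dg} gives the exact range of this result.

\begin{thmx}\label{A}
For a non-zero ring $R$ and a non-empty family $\U$, the following are equivalent:
\begin{enumerate}
\item every complex of projectives in $\A{\U;R}$ is DG-projective;
\item the canonical functor $\mathsf{K}(\mathsf{P}(\U;R))\to\D{\U;R}$ is an equivalence;
\item every complex of projective $R$-modules is DG-projective, and $|\Out(G)|$ is invertible in $R$ for all $G\in\U$.
\end{enumerate}
\end{thmx}

For commutative noetherian $R$, the first condition in (c) says that $R$ is regular, by Iacob and Iyengar \cite{II}; see \cite{CET} for more general rings. With no assumption on $R$ or $\U$, we show that a given complex of projectives $X$ is DG-projective precisely when its complexes of indecomposables $Q_GX$ are. The proof adapts the filtration argument of \cite{Found}, and the criterion is close to the latching conditions for generalised Reedy categories in \cite{BM,DLL}.

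\subsection*{Torsion-free classes}
An element $x\in H_n(X)(G)$ is \emph{torsion-free} if $\gamma^*x\neq0$ for every $\gamma\colon T\to G$ in $\U$. By \cite[Theorem 7.7]{Found}, each non-zero compact object of $\D{\U}$ has such a class when $\U$ is \emph{multiplicative global}, meaning closed under finite products, subgroups and quotients. That proof relies on projective objects being injective. We replace it by an explicit construction which needs much less.

Say that $\U$ is \emph{closed under doubling} if $G\times_{G/N}G\in\U$ whenever $G\in\U$ and $N$ is a minimal normal subgroup of $G$. For $p$-groups this only asks that $G\times C_p\in\U$ for non-trivial $G\in\U$. The following is proved in Theorem~\ref{thm-top}.

\begin{thmx}\label{B}
Let $R$ be any ring, let $\U$ be closed under doubling, and let $X\in\D{\U;R}$ be non-zero and compact. Then $H_*(X)$ contains a torsion-free element.

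More precisely, take $X$ to be DG-projective, and let $G$ have largest order among the groups with $Q_GX\not\simeq0$. There is a group $G^\sharp\in\U$, depending only on $G$, and a natural map $\delta\colon Q_GX\to X(G^\sharp)$ such that $\gamma^*\delta$ is a split monomorphism in $\D{R}$ for every $\gamma\colon T\to G^\sharp$ in $\U$.
\end{thmx}

For quotient-closed families in characteristic zero, closure under doubling is also necessary for the top generators to survive in homology, see Proposition~\ref{prop-converse}. The mere existence of torsion-free classes is a weaker property, which we characterise for nilpotent groups in Theorem~\ref{thm-tf}. We say that $H$ \emph{covers} $G$ if there is a surjection $H\to G$. For nilpotent $G$, we write $G_p$ for the Sylow $p$-subgroup and $\rk_pG$ for the minimal number of generators of $G_p$.

\begin{thmx}\label{C}
Let $\U$ be a quotient-closed family of nilpotent groups. Every non-zero compact object of $\D{\U}$ has a torsion-free homology class if and only if the following holds.
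\begin{itemize}
\item[$(*)$] For all $G\in\U$ and $n\geq1$ there is a cover $T\in\U$ of $G$ such that, for each prime $p\leq n$, either $\rk_pT\geq n$, or $H_p\cong G_p$ for every cover $H\in\U$ of $T$.
\end{itemize}
For a family of $p$-groups, $(*)$ says that each $G\in\U$ either has no proper cover in $\U$ or satisfies $G\times C_p^n\in\U$ for all $n$.
\end{thmx}

\subsection*{Thick ideals and the spectrum}
The torsion-free classes of \cite{Found} were constructed in order to study the Balmer spectrum of $\D{\U}^c$. In \cite{Spec} this spectrum is computed for elementary abelian $p$-groups and for many families of bounded rank, and Xu \cite{Xu} has since classified the localizing ideals for three of these families. The authors of \cite{Spec} name the family of all finite abelian groups as a goal which seemed out of reach, and they announce a conjectural description of the underlying set for abelian $p$-groups.

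Theorem~\ref{B} settles these cases, because it applies to the non-multiplicative subfamilies that index the primes. Call a family $\V$ \emph{directed} if it is non-empty and quotient-closed, and any two of its groups have a common cover in $\V$. Let $\Dir(\U)$ be the set of directed subfamilies of $\U$. Put $\hsupp X=\{G\in\U\mid X(G)\not\simeq0\}$, let $\ua G$ be the class of covers of $G$ in $\U$, and define
\begin{equation}\label{eq-prime}
 \p_\V=\{X\in\D{\U}^c\mid \hsupp X\cap\V\cap\ua T=\varnothing\text{ for some }T\in\V\}.
\end{equation}
This definition is modelled on the group primes, family primes and profinite group primes of \cite{Spec}. The next statement collects Theorem~\ref{thm-primes}, Proposition~\ref{prop-order} and Theorem~\ref{thm-topology}.

\begin{thmx}\label{D}
Let $\U$ be a non-empty quotient-closed family of nilpotent groups.
\begin{enumerate}
\item The map $\V\mapsto\p_\V$ is a bijection $\Dir(\U)\to\Spc(\D{\U}^c)$. A subbasis for the closed sets is given by
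\[
 \{\V\mid G\in\V\}\qquad\text{and}\qquad\{\V\mid C_p^n\in\V\text{ or }P\notin\V\},
\]
where $G\in\U$, $p$ is prime, $n\geq0$ and $P$ is a finite $p$-group.
\item We have $\p_\V\subseteq\p_\W$ if and only if $\W\subseteq\V$ and the two families contain the same $p$-groups for each $p$ such that $\rk_p$ is bounded on $\V$.
\item Every thick ideal of $\D{\U}^c$ is radical, and $Y\in\thickt{X}$ if and only if $\hsupp Y\subseteq\hsupp X$.
\end{enumerate}
\end{thmx}

For abelian $p$-groups, the points are the sequences $\infty\geq r_1\geq r_2\geq\dots\geq0$, see Corollary~\ref{cor-abelian}. Through the monoidal algebraic model of \cite{Spec}, Theorem~\ref{D} also classifies the thick ideals of compact rational global spectra for every global family of finite nilpotent groups.

One might expect the same answer for all finite groups. Theorem~\ref{thm-counter} shows that it fails as soon as a multiplicative global family contains a non-nilpotent group.

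\begin{thmx}\label{E}
Let $\U$ be multiplicative global. The implication
\[
 \hsupp Y\subseteq\hsupp X\ \Longrightarrow\ Y\in\thickt{X}
\]
holds for all $X,Y\in\D{\U}^c$ if and only if every group in $\U$ is nilpotent.
\end{thmx}

We do not determine the spectrum for non-nilpotent families, nor do we have an analogue of Theorem~\ref{C} for them.

\subsection*{Conventions}
Rings are associative, unital and non-zero, and $k$ is a field of characteristic zero. Groups are finite, and sums indexed by groups run over isomorphism classes. We write $\U(T,G)$ for morphism sets in $\U$. Tensor products of global representations are pointwise, and a thick ideal is a thick tensor ideal. References to \cite{Found} use the numbering of the arXiv version.

\section{DG-projective complexes over an arbitrary ring}

The aim of this section is to reduce DG-projectivity in $\A{\U;R}$ to the group rings $R[\Out(G)]$. Both $R$ and $\U$ are arbitrary.

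\begin{Rec}
A complex is \emph{DG-projective} if its terms are projective and every map from it to an acyclic complex is nullhomotopic. Such complexes are closed under sums, retracts, cones and extensions. They are preserved by any functor between abelian categories that has an exact right adjoint. Every complex of modules over a ring, or of objects of $\A{\U;R}$, receives a quasi-isomorphism from a DG-projective complex \cite[Section 3]{Keller}.
\end{Rec}

\begin{Rec}\label{rec-e}
The objects $e_G=R[\U(-,G)]$ are projective generators of $\A{\U;R}$. By an $R[\Out(G)]$-module we mean an $R$-module with a right action of $\Out(G)$. Evaluation at $G$ takes values in these modules, and its left adjoint sends $M$ to
\[
 e_{G,M}=M\otimes_{\Z[\Out(G)]}\Z[\U(-,G)].
\]
Every morphism of $\U$ is an epimorphism, so $\Out(G)$ acts freely on $\U(T,G)$. Two morphisms lie in the same orbit exactly when they have the same kernel. Hence $M\mapsto e_{G,M}$ is exact, and $e_{G,M}(G)=M$.

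It also follows that each $\epsilon\in\U(T,G)$ determines an $R$-linear map $\pr_\epsilon\colon e_{G,M}(T)\to M$, which sends $m\otimes\epsilon$ to $m$ and kills $m\otimes\epsilon'$ if $\ker\epsilon'\neq\ker\epsilon$. It is natural in $M$ and satisfies
\begin{equation}\label{eq-pr}
 \pr_{\epsilon\varphi}\circ\,\varphi^*=\pr_\epsilon\qquad\text{for all }\varphi\colon T'\to T.
\end{equation}
\end{Rec}

We use the splitting functors of L\"uck \cite[Section 9]{Lueck} and the order filtration of Pol and Strickland \cite{PS}.

\begin{Cons}
For $X\in\A{\U;R}$ and $G\in\U$, put
\[
 Q_GX=X(G)\Big/\sum_{\beta}\beta^*X(H),
\]
where $\beta\colon G\to H$ runs over the non-invertible morphisms of $\U$ with source $G$. The functor $Q_G$ is left adjoint to the exact functor that places an $R[\Out(G)]$-module at $G$ and zero at all groups not isomorphic to $G$.

Let $L_{\leq s}X$ be the subobject generated by the $X(G)$ with $|G|\leq s$, and put $L_sX=L_{\leq s}X/L_{\leq s-1}X$. Then $L_{\leq0}X=0$ and $X=\bigcup_sL_{\leq s}X$. We apply these functors to complexes degreewise.
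\end{Cons}

\begin{Lem}\label{lem-layers}
If $X$ is projective, then so are $Q_GX$, $L_{\leq s}X$ and $L_sX$, and there is a natural isomorphism $\bigoplus_{|G|=s}e_{G,Q_GX}\cong L_sX$.
\end{Lem}
\begin{proof}
For any $X$ and any $G$ of order $s$ we have $(L_sX)(G)=Q_GX$, which gives the natural map by adjunction. All the functors involved preserve sums and retracts, so we may take $X=e_H$. Then $Q_GX$ is free of rank one if $G\cong H$, and is zero otherwise. Similarly, $L_{\leq s}X$ is $e_H$ if $|H|\leq s$, and is zero otherwise. The claims follow.
\end{proof}

\begin{Prop}\label{prop-dg}
A complex $X$ of projectives in $\A{\U;R}$ is DG-projective if and only if $Q_GX$ is DG-projective over $R[\Out(G)]$ for every $G\in\U$.
\end{Prop}
\begin{proof}
Both $Q_G$ and $e_{G,-}$ have exact right adjoints. This proves necessity. It also shows, by Lemma~\ref{lem-layers}, that if every $Q_GX$ is DG-projective then so is every $L_sX$. By induction the same holds for $L_{\leq s}X$. The telescope sequence
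\[
 0\to\bigoplus_sL_{\leq s}X\to\bigoplus_sL_{\leq s}X\to X\to0
\]
is degreewise split because $X$ has projective terms. So $X$ is homotopy equivalent to the cone of the first map, and is therefore DG-projective.
\end{proof}

\begin{Thm}\label{thm-dg}
If $\U$ is non-empty, the three conditions of Theorem~\ref{A} are equivalent.
\end{Thm}
\begin{proof}
Assume (c), and let $C$ be a complex of projective $R[\Out(G)]$-modules. It is DG-projective over $R$, so the induced complex $C\otimes_\Z\Z[\Out(G)]$ is DG-projective over $R[\Out(G)]$. Averaging exhibits $C$ as a retract of the latter. Now (a) follows from Proposition~\ref{prop-dg}.

If (a) holds then the functor in (b) is fully faithful, and it is essentially surjective because DG-projective resolutions exist.

Assume (b), so that acyclic complexes of projectives in $\A{\U;R}$ are contractible. Fix $G\in\U$ and put $W=\Out(G)$. If $C$ is an acyclic complex of projective $R[W]$-modules, then $e_{G,C}$ is an acyclic complex of projectives by Recollection~\ref{rec-e}. Thus $C=e_{G,C}(G)$ is contractible.

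We apply this twice. First let $E$ be a complete free resolution of $\Z$ over $\Z[W]$. It is contractible over $\Z$, so $R\otimes E$ is acyclic and has the trivial module $R$ among its modules of cycles. Hence $R$ is projective over $R[W]$. The augmentation $R[W]\to R$ therefore splits, which means that $|W|$ is invertible in $R$.

Next let $C_0$ be an acyclic complex of projective $R$-modules. Over $R$ it is a retract of the contractible complex $C_0\otimes\Z[W]$, so it is contractible. Taking for $C_0$ the cone of a DG-projective resolution shows that every complex of projective $R$-modules is DG-projective.
\end{proof}

\section{Doubling and torsion-free classes}

Here we lift indecomposables to actual elements at a larger group, and use the lift to prove Theorem~\ref{B}. The ring $R$ is still arbitrary.

\begin{Exas}
The double $G\times_{G/N}G\cong N\rtimes G$ is a subgroup of $G\times G$ that covers $G$. So a family is closed under doubling if it is closed under products and subgroups, or if it is closed under covers. The condition also passes to unions and intersections of families.

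In a nilpotent group, a minimal normal subgroup is central of prime order $p$, and the double is $G\times C_p$. Thus the $p$-groups whose Frattini subgroup has order at most $p^m$ form a family closed under doubling. It is not multiplicative if $m\geq1$.
\end{Exas}

The alternating sum below is an analogue of the products of operators $\mathrm{id}-(i\ j)$ used by Church and Ellenberg for FI-modules \cite{CE}.

\begin{Cons}
Let $N_1,\dots,N_r$ be all the minimal normal subgroups of $G$. They intersect pairwise trivially, so distinct ones centralise each other. Form their external direct product, let $G$ act on it by conjugation, and put
\[
 G^\sharp=(N_1\times\dots\times N_r)\rtimes G.
\]
Each $I\subseteq\{1,\dots,r\}$ gives a surjective homomorphism
\[
 \alpha_I\colon G^\sharp\to G,\qquad (n_1,\dots,n_r;g)\mapsto\Big(\prod_{i\in I}n_i\Big)g.
\]
It kills the factor $N_i$ exactly when $i\notin I$, so the maps $\alpha_I$ have distinct kernels.
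\end{Cons}

\begin{Lem}\label{lem-delta}
Let $\U$ be closed under doubling and let $G\in\U$. Then $G^\sharp\in\U$, and $\sum_I(-1)^{|I|}\alpha_I^*$ induces a map $\delta\colon Q_GX\to X(G^\sharp)$ that is natural in $X\in\A{\U;R}$.
\end{Lem}
\begin{proof}
Put $G_j=(N_1\times\dots\times N_j)\rtimes G$. The subgroup $1\rtimes N_{j+1}$ centralises $N_1\times\dots\times N_j$, so it is a minimal normal subgroup of $G_j$. The corresponding double is $N_{j+1}\rtimes G_j=G_{j+1}$. By induction $G^\sharp=G_r$ lies in $\U$.

If $\beta\colon G\to H$ is not invertible, its kernel contains some $N_i$. Then $\beta\alpha_I=\beta\alpha_{I\cup\{i\}}$ for all $I$, so the terms of $\sum_I(-1)^{|I|}\alpha_I^*\beta^*$ cancel in pairs.
\end{proof}

\begin{Def}
Represent $X\in\D{\U;R}$ by a DG-projective complex, so that $Q_GX$ is well defined up to homotopy equivalence. We call $G$ a \emph{top group} of $X$ if $Q_GX\not\simeq0$, while $Q_HX\simeq0$ whenever $|H|>|G|$.

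In that case put $s=|G|$. Lemma~\ref{lem-layers} and the exactness of $e_{H,-}$ show that $L_tX$ is acyclic for $t>s$. So $L_{\leq s}X\to X$ is a quasi-isomorphism, and we obtain a morphism
\[
 \tau\colon X\simeq L_{\leq s}X\to L_sX\to e_{G,Q_GX}\qquad\text{in }\D{\U;R}.
\]
\end{Def}

\begin{Thm}\label{thm-top}
Every non-zero compact object of $\D{\U;R}$ has a top group. Suppose that $\U$ is closed under doubling, and let $X$ be any DG-projective complex with a top group $G$.
\begin{enumerate}
\item For each $\gamma\colon T\to G^\sharp$ in $\U$, the map $\gamma^*\delta\colon Q_GX\to X(T)$ is a split monomorphism in $\D{R}$, with a retraction that factors through $\tau$.
\item The map $\delta$ sends every non-zero class in $H_n(Q_GX)$ to a torsion-free element of $H_n(X)$.
\item If $R$ is commutative, then $e_{G^\sharp}\otimes_RQ_GX$ is a retract of $e_{G^\sharp}\otimes X$ in $\D{\U;R}$.
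\end{enumerate}
\end{Thm}
\begin{proof}
The $e_G$ are compact generators, so they generate the compact objects as a thick subcategory \cite[Lemma 2.2]{Neeman}. Hence a compact $X$ has $Q_HX\simeq0$ for all but finitely many $H$. If this holds for all $H$, then $X\simeq0$ by Lemma~\ref{lem-layers}. This proves the first claim.

For the rest, naturality of $\delta$ lets us replace $X$ by $L_{\leq|G|}X$, which does not change $Q_GX$. Then $\tau$ is a chain map, given at $G$ by the projection $X(G)\to Q_GX$. For $m\in Q_GX$ we therefore have
\[
 \tau\gamma^*\delta(m)=\sum_I(-1)^{|I|}\,m\otimes\alpha_I\gamma .
\]
The maps $\alpha_I\gamma$ have distinct kernels, since $\gamma$ is surjective. It follows that
\begin{equation}\label{eq-split}
 \pr_{\alpha_\varnothing\gamma}\circ\,\tau\circ\gamma^*\delta=\mathrm{id}_{Q_GX}.
\end{equation}
This proves (a), and (b) follows. For (c), consider the maps
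\[
 e_{G^\sharp}\otimes_RQ_GX\to e_{G^\sharp}\otimes X\to e_{G^\sharp}\otimes_RQ_GX
\]
given at $T$ by $\gamma\otimes m\mapsto\gamma\otimes\gamma^*\delta(m)$ and $\gamma\otimes x\mapsto\gamma\otimes\pr_{\alpha_\varnothing\gamma}(\tau x)$. They are chain maps, and they are natural in $T$, the second by \eqref{eq-pr}. Their composite is the identity by \eqref{eq-split}.
\end{proof}

For multiplicative global families, the proof of \cite[Theorem 7.7]{Found} works by showing that $\tau$ is non-zero on homology. That property characterises our hypothesis.

\begin{Prop}\label{prop-converse}
Let $R=k$ and let $\U$ be quotient-closed. Then $\U$ is closed under doubling if and only if $H_*(\tau)\neq0$ for every non-zero compact $X$ and every top group of $X$.
\end{Prop}
\begin{proof}
One direction is Theorem~\ref{thm-top}(a). For the other, let $N$ be a minimal normal subgroup of $G\in\U$, with quotient map $q$. The invariants $e_G^{\Out(G)}$ are a retract of $e_G$, so the cone of $q_*\colon e_G^{\Out(G)}\to e_{G/N}$ is compact with top group $G$. The condition $H_*(\tau)\neq0$ says that $q_*$ fails to be injective at some $T\in\U$.

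The orbit sums form a basis of $e_G^{\Out(G)}(T)$, and each has non-zero image under $q_*$. So two of these images involve a common basis element. This gives surjections $\alpha,\alpha'\colon T\to G$ with different kernels such that, after conjugating $\alpha'$, we have $q\alpha=q\alpha'$. Now $\alpha'(\ker\alpha)$ is a non-trivial normal subgroup of $G$ contained in $N$, so it equals $N$. Hence $(\alpha,\alpha')\colon T\to G\times_{G/N}G$ is surjective, and the double lies in $\U$.
\end{proof}

\section{The spectrum for families of nilpotent groups}

This section proves Theorem~\ref{D}. We first establish a dichotomy for compact objects over a directed family, and then deduce the points and the topology of the spectrum.

\begin{Hyp}\label{hyp}
In this section and the next, $R=k$ and $\U$ is a non-empty quotient-closed family of nilpotent groups.
\end{Hyp}

\begin{Rec}
The following facts hold for any non-empty quotient-closed family. The compact objects of $\D{\U}$ are those isomorphic to \emph{perfect} complexes, that is, bounded complexes of finitely generated projectives. They form a tensor-triangulated category with unit $\unit=e_1$, see \cite[Section 3.2 and Theorem 7.3]{Found}. For a thick ideal $\J\subseteq\D{\U}^c$, the localizing subcategory $\Loc(\J)$ is therefore a tensor ideal of $\D{\U}$, and $\Loc(\J)\cap\D{\U}^c=\J$ by \cite[Lemma 2.2]{Neeman}.

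Restriction to a quotient-closed subfamily sends each $e_G$ to $e_G$ or to zero, so it preserves compact objects. If $\mathscr{S}\subseteq\U$ is closed under covers in $\U$, or under quotients, then extension by zero from $\mathscr{S}$ is an exact functor. We write $\chi_{\mathscr{S}}$ for the extension of the unit. It is a subobject of $\unit$ in the first case and a quotient of $\unit$ in the second.

Finally, $c_G=e_{G,k}$ is a finitely generated projective. The space $c_G(T)$ has a basis given by the normal subgroups of $T$ with quotient isomorphic to $G$.
\end{Rec}

\subsection{Directed families}
For $\V\in\Dir(\U)$, let $\pi(\V)$ be the set of primes $p$ for which $\rk_p$ is unbounded on $\V$. Equivalently, $C_p^n\in\V$ for all $n$.

\begin{Prop}\label{prop-dichotomy}
For $\V\in\Dir(\U)$ and $X\in\D{\V}^c$, exactly one of the following holds.
\begin{enumerate}
\item There is $B\in\V$, of order divisible by no prime in $\pi(\V)$, with $e_B\otimes X\simeq0$.
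\item There are $T\in\V$ and $n\in\Z$ such that $\Sigma^ne_T$ is a retract of $e_T\otimes X$.
\end{enumerate}
\end{Prop}
\begin{proof}
Evaluation at a common cover of $B$ and $T$ shows that the two cases exclude each other.

Put $\pi=\pi(\V)$ and let $\pi'$ be its complement. Write $\V_\pi$ and $\V_{\pi'}$ for the $\pi$-groups and the $\pi'$-groups in $\V$. A nilpotent group splits naturally as $H=H_\pi\times H_{\pi'}$, and a common cover of two groups of coprime order covers their product. So $\V\simeq\V_\pi\times\V_{\pi'}$ as categories.

The family $\V_\pi$ is closed under doubling. Indeed, take $G\in\V_\pi$ and $p\in\pi$. As $\V$ is directed, it contains a surjection $H\to G$ with $\rk_pH>\rk_pG$. Some homomorphism $H\to C_p$ does not factor through $G$, and the resulting map $H\to G\times C_p$ is surjective.

Take $X$ to be perfect, with terms that are retracts of sums of copies of $e_{G_1},\dots,e_{G_m}$. For $B\in\V_{\pi'}$ consider the number
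\[
 \sum_{i=1}^m|\V(B,(G_i)_{\pi'})|.
\]
It is bounded, because only finitely many primes $p$ divide the orders of the $(G_i)_{\pi'}$, and $\rk_pB$ is bounded for each of them. Choose $B$ to maximise it. For any $\gamma\colon B'\to B$ in $\V_{\pi'}$, the injections $\V(B,(G_i)_{\pi'})\to\V(B',(G_i)_{\pi'})$ are then bijective. Consequently
\[
 (1\times\gamma)^*\colon X(A\times B)\to X(A\times B')
\]
is an isomorphism for every $A\in\V_\pi$.

Put $Y=X(-\times B)$. This is a perfect complex over $\V_\pi$, because $e_G(-\times B)$ is a finite sum of copies of $e_{G_\pi}$. Let $\rho\colon\V\to\V_\pi$ be the projection. By the previous paragraph, the natural map
\begin{equation}\label{eq-untwist}
 e_B\otimes\rho^*Y\to e_B\otimes X,\qquad\gamma\otimes y\mapsto\gamma\otimes(1\times\gamma)^*y
\end{equation}
is an isomorphism of complexes. In this formula, at a group $H$, we have $\gamma\in\V(H_{\pi'},B)=\V(H,B)$ and $y\in X(H_\pi\times B)$.

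If $Y\simeq0$ then (a) holds. Otherwise apply Theorem~\ref{thm-top}(c) to $Y$. A non-acyclic complex of vector spaces has some $\Sigma^nk$ as a retract, so $\Sigma^ne_A$ is a retract of $e_A\otimes Y$ for some $A\in\V_\pi$. Now apply $e_B\otimes\rho^*(-)$. Since $e_B\otimes\rho^*e_A\cong e_{A\times B}$, the isomorphism \eqref{eq-untwist} gives (b) with $T=A\times B$.
\end{proof}

\begin{Cor}\label{cor-prime}
For $\V\in\Dir(\U)$, the class $\p_\V$ of \eqref{eq-prime} consists of the compact objects whose restriction to $\V$ is in case \textup{(a)}. It is a prime ideal, and $e_G\notin\p_\V$ if and only if $G\in\V$.
\end{Cor}
\begin{proof}
In case (a) we have $X\in\p_\V$ by definition. In case (b), $\hsupp X$ contains $\V\cap\ua T$, so $X\notin\p_\V$ because $\V$ is directed. Directedness also shows that $\p_\V$ is thick. The K\"unneth formula $\hsupp(X\otimes Y)=\hsupp X\cap\hsupp Y$ now shows that $\p_\V$ is an ideal whose complement is closed under tensor products. The last claim follows from $\hsupp e_G=\ua G$, and in particular $\unit\notin\p_\V$.
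\end{proof}

\subsection{Prime ideals}
For a thick ideal $\J\subseteq\D{\U}^c$, put $\V(\J)=\{G\in\U\mid e_G\notin\J\}$.

\begin{Lem}\label{lem-ideal}
Let $\J$ be a thick ideal and put $\V=\V(\J)$.
\begin{enumerate}
\item The family $\V$ is quotient-closed.
\item If $Z\in\D{\U}$ and $\hsupp Z\cap\V=\varnothing$, then $Z\in\Loc(\J)$.
\item If $\V$ is directed, then $\J\subseteq\p_\V$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $\alpha\colon H\to G$, the map $e_H\to e_H\otimes e_G$ given by $\gamma\mapsto\gamma\otimes\alpha\gamma$ is split by the augmentation $e_G\to\unit$. This proves (a).

The complement $\mathscr{S}$ of $\V$ is thus closed under covers. Extension by zero from $\mathscr{S}$ preserves sums and sends $e_H$ to $e_H$, so it carries $\D{\mathscr{S}}$ into $\Loc(\J)$. In particular $\chi_{\mathscr{S}}\otimes Z\in\Loc(\J)$ for every $Z$. In the situation of (b), the map $\chi_{\mathscr{S}}\otimes Z\to Z$ is a quasi-isomorphism.

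For (c), suppose that $X\in\J\setminus\p_\V$. The restriction of $X$ to $\V$ is in case (b) of Proposition~\ref{prop-dichotomy}, for some $T\in\V$. Extending by zero, we see that $\Sigma^n\chi_\V\otimes e_T$ is a retract of $\chi_\V\otimes e_T\otimes X$, and so lies in $\Loc(\J)$. As $\chi_{\mathscr{S}}\otimes e_T$ also lies there, so does $e_T$. Hence $e_T\in\J$, contradicting $T\in\V$.
\end{proof}

\begin{Thm}\label{thm-primes}
The map $\V\mapsto\p_\V$ is a bijection $\Dir(\U)\to\Spc(\D{\U}^c)$, and every thick ideal is an intersection of primes. For compact $X$ and $Y$, we have $Y\in\thickt{X}$ if and only if $\hsupp Y\subseteq\hsupp X$.
\end{Thm}
\begin{proof}
The map is injective by Corollary~\ref{cor-prime}. Let $\p$ be a prime and put $\V=\V(\p)$, which contains the trivial group. For $G,H\in\V$ we have $e_G\otimes e_H\notin\p$, so $\ua G\cap\ua H$ meets $\V$ by Lemma~\ref{lem-ideal}(b). Thus $\V$ is directed and $\p\subseteq\p_\V$. Conversely, if $X\in\p_\V$ then $e_T\otimes X$ is acyclic on $\V$ for some $T\in\V$. It therefore lies in $\p$, and $e_T\notin\p$ forces $X\in\p$. So $\p=\p_\V$.

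Now take a thick ideal and a compact object $X$ outside it. By Zorn's lemma we can enlarge the ideal to a thick ideal $\J$ that is maximal subject to $X\notin\J$. Put $\V=\V(\J)$, which again contains the trivial group. For $G\in\V$, the compact objects $Y$ satisfying
\[
 (\unit/\chi_{\ua G})\otimes Y\in\Loc(\J)
\]
form a thick ideal. It contains $\J$ and $e_G$, so by maximality it contains $X$. Hence, for $G,H\in\V$, both maps in
\[
 \chi_{\ua G}\otimes\chi_{\ua H}\otimes X\to\chi_{\ua H}\otimes X\to X
\]
have their cones in $\Loc(\J)$. Since $X\notin\Loc(\J)$, the left-hand object is not in $\Loc(\J)$ either. Lemma~\ref{lem-ideal}(b) now gives
\[
 \hsupp X\cap\V\cap\ua G\cap\ua H\neq\varnothing\qquad\text{for all }G,H\in\V.
\]
This says both that $\V$ is directed and that $X\notin\p_\V$. Moreover $\J\subseteq\p_\V$ by Lemma~\ref{lem-ideal}(c). So every thick ideal is an intersection of primes.

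Finally, if $\hsupp Y\subseteq\hsupp X$, then each $\p_\V$ containing $X$ contains $Y$, and so $Y\in\thickt{X}$. The converse holds because the objects with homological support in a given class form a thick ideal.
\end{proof}

\subsection{The topology}
We start with the inclusions between primes.

\begin{Prop}\label{prop-order}
Let $\V,\W\in\Dir(\U)$. Then $\p_\V\subseteq\p_\W$ if and only if $\W\subseteq\V$ and, for each $p\notin\pi(\V)$, every $p$-group in $\V$ lies in $\W$.
\end{Prop}
\begin{proof}
Assume the condition on $\V$ and $\W$, and let $X\in\p_\V$. Choose $B$ as in Proposition~\ref{prop-dichotomy}(a). Its Sylow subgroups lie in the directed family $\W$, so $B\in\W$. Since $X$ is acyclic on $\W\cap\ua B$, we have $X\in\p_\W$.

Conversely, assume that $\p_\V\subseteq\p_\W$. Testing on the objects $e_G$ gives $\W\subseteq\V$. Let $p\notin\pi(\V)$, let $r$ bound $\rk_p$ on $\V$, and let $P\in\V$ be a non-trivial $p$-group. Consider the groups in $\V$ in which the kernels of the surjections to $P$ intersect trivially. One of them is $P$. Each is a $p$-group with at most $|P|^r$ homomorphisms to $P$, so their orders are bounded. Let $T$ be one of largest order; it covers $P$.

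No $H\in\V$ has two distinct normal subgroups $N,N'$ with quotient isomorphic to $T$, for $H/(N\cap N')$ would be a larger group of the same kind. So the augmentation $c_T\to\unit$ is an isomorphism on $\V\cap\ua T$. Its cone lies in $\p_\V$, and hence in $\p_\W$. If $T\notin\W$, this cone would restrict to the unit on $\W$, which is impossible. Thus $T\in\W$, and so $P\in\W$.
\end{proof}

\begin{Thm}\label{thm-topology}
Identify $\Spc(\D{\U}^c)$ with $\Dir(\U)$. The supports of compact objects are exactly the finite unions of finite intersections of the sets
\[
 E(G)=\{\V\mid G\in\V\}\qquad\text{and}\qquad F(p,n,P)=\{\V\mid C_p^n\in\V\text{ or }P\notin\V\},
\]
where $G\in\U$, $n\geq0$ and $P$ is a $p$-group. Their homological supports are exactly the finite unions of finite intersections of the classes
\[
 \ua G\qquad\text{and}\qquad Z(p,n,P)=\{H\in\U\mid\rk_pH\geq n\text{ or $H$ does not cover $P$}\}.
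\]
Thick ideals of $\D{\U}^c$ correspond bijectively to ideals in this lattice of classes.
\end{Thm}
\begin{proof}
We use the following general facts. The spectrum is a spectral space in which the closure of $\p$ consists of the primes contained in $\p$. The supports $\supp X=\{\p\mid X\notin\p\}$ are precisely the closed sets with quasi-compact complement \cite[Propositions 2.9 and 2.14]{Balmer}. In any spectral space the constructible topology is compact, and the closed sets with quasi-compact complement are the constructible sets that are closed under specialisation \cite{Hochster}.

We have $E(G)=\supp e_G$, so $F(p,n,P)$ is constructible. Suppose that $\W\in F(p,n,P)$ and $\p_\V\subseteq\p_\W$. Either $C_p^n\in\V$, or $p\notin\pi(\V)$, in which case $\V$ and $\W$ have the same $p$-groups by Proposition~\ref{prop-order}. In both cases $\V\in F(p,n,P)$. So $F(p,n,P)$ is a support. Supports are closed under finite unions and intersections.

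Conversely, let $\W\in\supp X$ and $\V\notin\supp X$, so that $\p_\V\not\subseteq\p_\W$. Proposition~\ref{prop-order} leaves two possibilities. If there is $G\in\W\setminus\V$, then $E(G)$ contains $\W$ but not $\V$. Otherwise there is a $p$-group $P\in\V\setminus\W$ with $C_p^n\notin\V$ for some $n$, and then $F(p,n,P)$ contains $\W$ but not $\V$. The complement of $\supp X$ is compact in the constructible topology, so each $\W\in\supp X$ lies in a finite intersection of these sets that is contained in $\supp X$. By compactness again, finitely many such intersections cover $\supp X$.

If $\V$ is the family of quotients of a group $H$, then $\V\in\supp X$ if and only if $H\in\hsupp X$. Restricting to these points gives the description of homological supports. By Theorem~\ref{thm-primes}, the map $\J\mapsto\{\hsupp X\mid X\in\J\}$ is then a bijection onto the lattice ideals.
\end{proof}

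\begin{Cor}\label{cor-abelian}
For the family of finite abelian $p$-groups, the spectrum is the space
\[
 S_p=\{(r_1,r_2,\dots)\mid r_i\in\mathbb{N}\cup\{\infty\},\ r_1\geq r_2\geq\cdots\}
\]
with subbasic closed sets $\{r_i\geq m\}$ and $\{r_1\geq n\text{ or }r_i<m\}$ for $m,n\in\mathbb{N}$. A point $r'\neq r$ lies in the closure of $r$ if and only if $r'_1=\infty$ and $r'_i\geq r_i$ for all $i$. For the family of all finite abelian groups, the spectrum is $\prod_pS_p$.
\end{Cor}
\begin{proof}
For an abelian $p$-group $A$ put $r_i(A)=\dim_{\F_p}p^{i-1}A/p^iA$. Then $A$ covers $B$ if and only if $r_i(A)\geq r_i(B)$ for all $i$. So each $r\in S_p$ gives a directed family $\{A\mid r_i(A)\leq r_i\text{ for all }i\}$. Each directed family $\V$ arises from exactly one sequence, namely $r_i=\sup_{A\in\V}r_i(A)$. We have $E((\Z/p^i)^m)=\{r_i\geq m\}$, and every $E(A)$ is a finite intersection of such sets. The claims about $S_p$ now follow from Proposition~\ref{prop-order} and Theorem~\ref{thm-topology}.

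A directed family of abelian groups amounts to a choice of a directed family of abelian $p$-groups for every $p$. Since $E(G)=\bigcap_pE(G_p)$, Theorem~\ref{thm-topology} gives the product topology.
\end{proof}

\section{Torsion-free classes for families of nilpotent groups}

We now return to torsion-free classes and deduce Theorem~\ref{C} from the classification of supports. Hypothesis~\ref{hyp} remains in force, although the following remark applies to any quotient-closed family.

\begin{Rem}\label{rem-tower}
Given a tower $T_0\leftarrow T_1\leftarrow\cdots$ in $\U$, put $\Phi(Y)=\colim_jH_*(Y(T_j))$. This functor is homological and takes tensor products to tensor products. Hence the compact objects with $\Phi(Y)=0$ form a prime ideal.
\end{Rem}

\begin{Prop}\label{prop-tf}
For $X\in\D{\U}^c$, the following are equivalent:
\begin{enumerate}
\item $H_*(X)$ contains a torsion-free element;
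\item $\ua T\subseteq\hsupp X$ for some $T\in\U$;
\item $e_T\in\thickt{X}$ for some $T\in\U$.
\end{enumerate}
\end{Prop}
\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm-primes}. Suppose that (a) fails, and let $T\in\U$. For each $G$ the space $H_*(X(G))$ has finite dimension. Killing the images of a homogeneous basis one at a time, we find a morphism $G'\to G$ that induces zero on it. So there is a tower with $T_0=T$ and $\Phi(X)=0$. But $\Phi(e_T)\neq0$, because $e_T$ has injective structure maps. Hence $e_T\notin\thickt{X}$.
\end{proof}

\begin{Thm}\label{thm-tf}
Every non-zero object of $\D{\U}^c$ has a torsion-free homology class if and only if $\U$ satisfies condition $(*)$ of Theorem~\ref{C}.
\end{Thm}
\begin{proof}
Assume $(*)$, let $X$ be compact and let $G\in\hsupp X$. By Theorem~\ref{thm-topology} we have $G\in\mathscr{S}\subseteq\hsupp X$, where $\mathscr{S}$ is a finite intersection of classes $\ua G'$ and $Z(p,m,P)$. Choose $n$ at least as large as all the $p$ and $m$ that occur, and take $T$ as in $(*)$. Any $H\in\ua T$ covers $G$, so it lies in each $\ua G'$. It also lies in each $Z(p,m,P)$, since $\rk_pH\geq n$ or $H_p\cong G_p$. Thus $\ua T\subseteq\hsupp X$, and Proposition~\ref{prop-tf} applies.

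Conversely, assume that torsion-free classes always exist, and fix $G$ and $n$. The class
\[
 \mathscr{S}=\ua G\cap\bigcap_{p\leq n}\ \bigcap_{|P|=p|G_p|}Z(p,n,P)
\]
contains $G$ and is the homological support of a compact object. So $\ua T\subseteq\mathscr{S}$ for some $T$. Replacing $T$ by a cover, we may assume that the set of primes $p\leq n$ with $\rk_pT\geq n$ is as large as possible. Let $p\leq n$ lie outside this set, and let $H\in\ua T$. Then $\rk_pH<n$, so $H_p$ has no quotient of order $p|G_p|$, and thus $|H_p|\leq|G_p|$. As $H$ covers $G$, we conclude that $H_p\cong G_p$.
\end{proof}

For a family of $p$-groups, $(*)$ says that each $G$ has either no proper cover or covers of arbitrarily large rank. A cover of $G$ of rank at least $\rk_pG+n$ also covers $G\times C_p^n$. This gives the last sentence of Theorem~\ref{C}.

\section{Families that are not nilpotent}

In this last section $R=k$, and $\U$ is a multiplicative global family containing a non-nilpotent group. We encode an infinite rooted tree in a tower of groups in $\U$. This produces a prime ideal that homological support cannot detect.

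\begin{Lem}\label{lem-schmidt}
There are primes $p\neq q$ such that $M\rtimes C_p\in\U$ for every non-trivial simple $\F_q[C_p]$-module $M$.
\end{Lem}
\begin{proof}
Take a non-nilpotent group of least order in $\U$. Its proper subgroups are nilpotent. By Schmidt's theorem \cite[9.1.9]{Robinson}, it has the form $Q\rtimes\langle c\rangle$, with $Q$ a $q$-group and $c$ of order a power of a prime $p\neq q$. The proper subgroup $Q\langle c^p\rangle$ is nilpotent, so $c^p$ centralises $Q$. As $c$ acts non-trivially and coprimely on $Q$, it acts non-trivially on the Frattini quotient of $Q$. By Maschke's theorem the group therefore has a quotient $M\rtimes C_p$ with $M$ simple and non-trivial. Finally, $\Aut(C_p)$ permutes such modules transitively.
\end{proof}

\begin{Cons}
A \emph{configuration} is a finite set $S$ of lines through the origin in an $\F_p$-vector space. An isomorphism of configurations is a linear isomorphism between their spans that matches the lines.

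Let $W$ be the span of $S$. For $\ell\in S$, let $M_\ell$ be the sum of the non-trivial simple $\F_q[\ell^*]$-modules, each taken once. Let $W^*$ act on it through $W^*\to\ell^*$, and put
\[
 \Gamma(S)=\Big(\bigoplus_{\ell\in S}M_\ell\Big)\rtimes W^*.
\]
This group embeds in a product of the groups in Lemma~\ref{lem-schmidt}, so it lies in $\U$. An inclusion $S'\subseteq S$ induces a surjection $\Gamma(S)\to\Gamma(S')$.

The group $\Gamma(S)$ determines $S$. Indeed, $W^*$ is its quotient by the Sylow $q$-subgroup, and the kernels of the simple constituents of that subgroup are the hyperplanes $\ell^\perp$ with $\ell\in S$. So isomorphisms between these groups induce isomorphisms of configurations.
\end{Cons}

\begin{Lem}\label{lem-subconf}
The normal subgroups of $\Gamma(S)$ with quotient isomorphic to $\Gamma(S_0)$ are exactly the kernels of the maps $\Gamma(S)\to\Gamma(S')$, for subsets $S'\subseteq S$ isomorphic to $S_0$. Different subsets give different kernels.
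\end{Lem}
\begin{proof}
Write $\Gamma(S)=M\rtimes W^*$ and let $K$ be such a normal subgroup. The intersections $K\cap M$ and $K\cap W^*$ are Sylow subgroups of $K$, so they generate it. Write $K\cap W^*=(W')^\perp$ for a subspace $W'\subseteq W$. An isomorphism $\Gamma(S)/K\cong\Gamma(S_0)$ carries $S_0$ to a configuration $S'$ spanning $W'$, with $M/(K\cap M)\cong\bigoplus_{\ell\in S'}M_\ell$ as $W^*$-modules. Comparing constituents gives $S'\subseteq S$. Since $M$ is multiplicity-free, it follows that $K\cap M=\bigoplus_{\ell\in S\setminus S'}M_\ell$. Thus $K$ is the stated kernel, and it determines $S'$.
\end{proof}

\begin{Cons}\label{cons-block}
Choose a plane in $\F_p^4$ and a line $x_0$ in that plane. Let $S_0$ consist of $x_0$ and all the lines outside the plane. We call $x_0$ the \emph{root}. This configuration has two properties that we need.
\begin{enumerate}
\item Every automorphism of $S_0$ fixes the root. Indeed, the $p$ omitted lines span the plane, and $x_0$ is the only line of $S_0$ in it.
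\item The set $S_0$ is not contained in the union of two proper subspaces of $\F_p^4$. Indeed, there are $(p-1)p^2>p$ lines outside the union of two distinct hyperplanes.
\end{enumerate}

Put $G=\Gamma(\{x_0\})$ and $H=\Gamma(S_0)$. By Lemma~\ref{lem-subconf}, the normal subgroups of $H$ with quotient isomorphic to $G$ are indexed by $S_0$. By (a), the one indexed by the root is characteristic. We can thus define morphisms
\[
 f,g\colon c_H\to c_G
\]
as follows. For $K\lhd T$ with $T/K\cong H$, let $f(K)$ be the preimage in $T$ of the subgroup indexed by the root. Let $g(K)$ be the formal sum of the preimages of the other $m=|S_0|-1$ subgroups.
\end{Cons}

\begin{Thm}\label{thm-counter}
The compact objects $X=\cone(f)$ and $Y=\cone(f-2g)$ satisfy $\hsupp Y\subseteq\hsupp X$, but some prime ideal contains $X$ and not $Y$. In particular $Y\notin\thickt{X}$, and this prime is not of the form \eqref{eq-prime}.
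\end{Thm}
\begin{proof}
Suppose that $X(T)\simeq0$. Then $f(T)$ is an isomorphism sending basis elements to basis elements, so it is a permutation matrix. As $g(T)$ is an integer matrix, the determinant of $f(T)-2g(T)$ is odd. It is therefore non-zero in $k$, and $Y(T)\simeq0$.

We next build configurations $S^0\subset S^1\subset\cdots$, with spans $W^j$. Let $S^0$ be a single line, of depth $0$. Given $S^j$, choose a line $v\in S^j$ of least depth among those not chosen before. Form $W^{j+1}$ by gluing a copy $V$ of $\F_p^4$ to $W^j$ along an identification of $x_0$ with $v$, so that $W^j\cap V=v$. Let $S^{j+1}$ be the union of $S^j$ and the copy of $S_0$ in $V$. We call this copy a \emph{block}, and give its $m$ new lines depth one more than that of $v$. Every line of $S^\infty=\bigcup_jS^j$ is then the root of exactly one block.

We claim that the blocks are the only subsets of $S^\infty$ isomorphic to $S_0$. A subset $S'\cong S_0$ of $S^{j+1}$ is contained in $W^j\cup V$. By property (b) of Construction~\ref{cons-block}, its span is contained in $W^j$ or in $V$. In the first case $S'\subseteq S^j$, and in the second $S'$ is the new block. The claim follows by induction.

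Let $\Phi$ be the functor of Remark~\ref{rem-tower} for the tower $T_j=\Gamma(S^j)$. By Lemma~\ref{lem-subconf}, the space $\Phi(c_G)$ has basis $S^\infty$, and $\Phi(c_H)$ has the blocks as a basis. The map $\Phi(f)$ sends a block to its root, so it is bijective and $\Phi(X)=0$. On the other hand, consider the non-zero linear form on $\Phi(c_G)$ that takes the value $(2m)^{-d}$ on lines of depth $d$. On the image under $\Phi(f-2g)$ of a block whose root has depth $d$, its value is
\[
 (2m)^{-d}-2m\,(2m)^{-d-1}=0.
\]
So $\Phi(f-2g)$ is not surjective, and $\Phi(Y)\neq0$. The kernel of $\Phi$ is the required prime. It is not of the form \eqref{eq-prime}, because any such class containing $X$ also contains $Y$.
\end{proof}

Together with Theorem~\ref{thm-primes}, this proves Theorem~\ref{E}.

\begin{thebibliography}{BBPSW26}

\bibitem[Bal05]{Balmer}
Paul Balmer.
\newblock The spectrum of prime ideals in tensor triangulated categories.
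\newblock {\em J. Reine Angew. Math.}, 588:149--168, 2005.

\bibitem[BBPSW25]{Spec}
Miguel Barrero, Tobias Barthel, Luca Pol, Neil Strickland, and Jordan Williamson.
\newblock The spectrum of global representations for families of bounded rank and VI-modules.
\newblock arXiv:2506.21525, 2025.

\bibitem[BBPSW26]{Found}
Miguel Barrero, Tobias Barthel, Luca Pol, Neil Strickland, and Jordan Williamson.
\newblock Global representation theory: homological foundations.
\newblock {\em Tunis. J. Math.}, 8(3):539--578, 2026. arXiv:2505.21449.

\bibitem[BM11]{BM}
Clemens Berger and Ieke Moerdijk.
\newblock On an extension of the notion of Reedy category.
\newblock {\em Math. Z.}, 269:977--1004, 2011.

\bibitem[CE17]{CE}
Thomas Church and Jordan~S. Ellenberg.
\newblock Homology of FI-modules.
\newblock {\em Geom. Topol.}, 21(4):2373--2418, 2017.

\bibitem[CET25]{CET}
Lars~Winther Christensen, Sergio Estrada, and Peder Thompson.
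\newblock Acyclic complexes and regular rings.
\newblock arXiv:2506.09831, 2025.

\bibitem[DLL26]{DLL}
Zhenxing Di, Liping Li, and Li Liang.
\newblock Representations of generalized linear Reedy categories and abelian model structures.
\newblock arXiv:2601.01187, 2026.

\bibitem[Hoc69]{Hochster}
Melvin Hochster.
\newblock Prime ideal structure in commutative rings.
\newblock {\em Trans. Amer. Math. Soc.}, 142:43--60, 1969.

\bibitem[II09]{II}
Alina Iacob and Srikanth~B. Iyengar.
\newblock Homological dimensions and regular rings.
\newblock {\em J. Algebra}, 322(10):3451--3458, 2009.

\bibitem[Kel94]{Keller}
Bernhard Keller.
\newblock Deriving DG categories.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27(1):63--102, 1994.

\bibitem[L\"uc89]{Lueck}
Wolfgang L\"uck.
\newblock {\em Transformation groups and algebraic $K$-theory}, volume 1408 of {\em Lecture Notes in Mathematics}.
\newblock Springer, 1989.

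\bibitem[Nee92]{Neeman}
Amnon Neeman.
\newblock The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 25(5):547--566, 1992.

\bibitem[PS22]{PS}
Luca Pol and Neil~P. Strickland.
\newblock Representation stability and outer automorphism groups.
\newblock {\em Doc. Math.}, 27:17--87, 2022.

\bibitem[Rob96]{Robinson}
Derek J.~S. Robinson.
\newblock {\em A course in the theory of groups}, volume~80 of {\em Graduate Texts in Mathematics}.
\newblock Springer, second edition, 1996.

\bibitem[Xu26]{Xu}
Peng Xu.
\newblock The telescope conjecture for global representations and FI-modules.
\newblock arXiv:2607.15586, 2026.

\end{thebibliography}

\end{document}
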